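\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The tensor tomography problem on Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every order, the Heisenberg manifolds on which a symmetric tensor can be recovered, up to a potential tensor, from its integrals over closed geodesics. From order two onwards the answer is an arithmetic condition on the metric and the lattice. We also show that functions can be recovered on every two-step nilmanifold.
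\end{abstract}

\section{Introduction}

Several rigidity problems for a closed Riemannian manifold $M$ linearise to a problem about integrals over closed geodesics. We regard a symmetric $m$-tensor $h$ as a smooth complex-valued function on $TM$ which is a homogeneous polynomial of degree $m$ on each fibre. Its X-ray transform assigns to a closed geodesic $\gamma$ of period $T$ the number
$$I_m h(\gamma)=\int_0^T h(\dot\gamma(t))\,dt.$$
The generator $\X$ of the geodesic flow acts on tensors as the symmetrised covariant derivative, raising the order by one. Tensors of the form $\X u$ are called \emph{potential}, and they lie in the kernel of $I_m$. If the kernel contains nothing else, $I_m$ is called \emph{s-injective}. For $m=0$ this is injectivity. For $m=2$ it says that a variation of the metric which, to first order, changes the length of no closed geodesic is a Lie derivative of the metric.

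The transform is s-injective for all $m$ on flat tori of dimension at least two \cite{GG, Il1} and on negatively curved manifolds \cite{GK, CS}, and for $m\le 1$ on Anosov manifolds \cite{DS}. For compact symmetric spaces see \cite{GG, KTV, Il2}, and for a survey see \cite{IM}. These results rely on symmetric structure or on the absence of conjugate points. Neither is available on a non-flat \emph{nilmanifold}, by which we mean the quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a left-invariant metric.

\begin{q}\label{Q}
Let $M$ be a nilmanifold. For which $m$ is $I_m$ s-injective?
\end{q}

The closest earlier work concerns functions on the non-compact group $G$. Peyerimhoff and Samiou proved injectivity and support theorems for certain two-step groups \cite{PS1} and for the three-dimensional Heisenberg group \cite{PS2}. Flynn proved injectivity for integrable functions on the latter group \cite{Fl1}, and treated the sub-Riemannian transform on groups of Heisenberg type \cite{Fl2}. On a compact quotient only the closed geodesics can be used. Apart from cases which reduce at once to flat tori, we know of no earlier answer to Question \ref{Q}.

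We answer it completely for \emph{Heisenberg manifolds}, where $G$ is the Heisenberg group of dimension $2n+1$. Let $Z$ be a unit vector in the centre of the Lie algebra and let $V=Z^\perp$. The formula $[v,w]=\ip{Jv}{w}Z$ defines a skew map $J$ of $V$, with eigenvalues $\pm id_1,\dots,\pm id_n$, where $d_j>0$. The group $\Gamma$ projects to a lattice $\Lambda\subset V$, with dual lattice
$$\Lambda^*=\{\xi\in V:\ip{\xi}{\Lambda}\subset 2\pi\Z\}.$$
We call $M$ \emph{resonant} if all ratios $d_j/d_k$ are rational, so that the maps $e^{tJ}$ form a circle. Resonance is the condition for closed geodesics to be dense in the unit tangent bundle \cite{Ma, LP}. We call $M$ \emph{freely resonant} if, in addition, no element of this circle other than the identity fixes a non-zero vector of $\Lambda^*$. This holds whenever $d_1=\dots=d_n$, and in particular in dimension three.

\begin{thm}\label{main}
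On every Heisenberg manifold $M$ the transforms $I_0$ and $I_1$ are s-injective. For each $m\ge 2$, the transform $I_m$ is s-injective if and only if $M$ is freely resonant. Otherwise the potential tensors have infinite codimension in its kernel.
\end{thm}

So density of closed geodesics does not suffice. In fact there are two Heisenberg manifolds, diffeomorphic and locally isometric, such that $I_2$ is s-injective on only one of them (Remark \ref{example}). For $m=2$ we can describe the whole kernel. Let $\vartheta$ be the left-invariant $1$-form dual to $Z$.

\begin{thm}\label{two}
On a Heisenberg manifold, the kernel of $I_2$ consists of the tensors $\X u+\vartheta\cdot\eta$, where $u$ is a $1$-form on $M$ and $\eta$ is a $1$-form on the torus $V/\Lambda$ whose integral vanishes over every periodic curve of the form $t\mapsto x+e^{tJ}w$.
\end{thm}

For functions we can go well beyond the Heisenberg group. Let $\z$ be the centre of the Lie algebra $\g$ of $G$, and let $\z_2=\{U\in\g:[\g,U]\subset\z\}$.

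\begin{thm}\label{functions}
The transform $I_0$ is injective on every nilmanifold with $\dim\z\ge 2$ or $\dim\z_2\ge 3$. In particular it is injective on every two-step nilmanifold.
\end{thm}

To prove Theorems \ref{main} and \ref{two} we decompose the space of functions under the action of $G$. Each infinite-dimensional summand is a Fock space, on which we compute averages over helices, much as Flynn \cite{Fl1} does for functions in dimension three. The new step is to treat the index of the Fock basis as a polynomial variable. Then $\X$ becomes multiplication by a polynomial of degree one, and the closed geodesics supply a Zariski dense subset of its zero set. The arithmetic condition comes from the one-dimensional summands, which we handle by Laplace's method. Theorem \ref{functions} adapts the argument with totally geodesic tori used by Ilmavirta \cite{Il2} on compact Lie groups.

We do not answer Question \ref{Q} for every nilmanifold. For functions, the groups left open are those of step at least three with $\dim\z_2=2$, such as the filiform groups of dimension at least four. For $m\ge 1$ we treat only Heisenberg manifolds.

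\section{Definitions and closed geodesics}\label{def}

Until Section \ref{higher}, $M=\Gamma\backslash G$ is a Heisenberg manifold. We identify $V$ with $\C^n$ so that $\ip{v}{w}=\operatorname{Re}\sum v_j\bar w_j$ and $J=\operatorname{diag}(id_1,\dots,id_n)$, and we put $\omega(v,w)=\ip{Jv}{w}$. In exponential coordinates $G=V\times\R$ with
$$(x,z)(x',z')=\left(x+x',\,z+z'+\tfrac12\omega(x,x')\right).$$
The lattice $\Gamma$ meets the centre in $\{0\}\times\ell\Z$ for some $\ell>0$. Taking commutators shows that $\omega(\Lambda,\Lambda)\subset\ell\Z$.

We use the left-invariant frame to write tangent vectors as pairs $(v,\zeta)\in V\times\R$. An $m$-tensor is then a homogeneous polynomial $h(v,\zeta)$ of degree $m$, on the real vector space $V\times\R$, with coefficients in $C^\infty(M)$. The geodesic equations are $\dot v=\zeta Jv$ and $\dot\zeta=0$ (see \cite{Eb}). If $E_v$ denotes the left-invariant field given by $v$, it follows that
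\begin{equation}\label{X}
\X u=E_vu+\zeta Zu+\zeta Ru,\qquad Ru(v,\zeta)=\frac{d}{dt}\Big|_{t=0}u(e^{tJ}v,\zeta).
\end{equation}
We shall often set $\zeta=1$. This identifies $m$-tensors with polynomials $h(v)$ of degree at most $m$, and $\X$ with $E_v+Z+R$.

Up to an affine change of parameter, every non-constant geodesic of $G$ is a \emph{line} $t\mapsto g\cdot(tv,0)$, with velocity $(v,0)$, or a \emph{helix} $t\mapsto g\gamma_w(t)$, where $w\in V$ and
$$\gamma_w(t)=\left(e^{tJ}w,\ \nu(w)t\right),\qquad \nu(w)=1+\tfrac12|Jw|^2 .$$
The helix has velocity $(Je^{tJ}w,1)$.

Divide $\{1,\dots,n\}$ into classes $\kappa$, with $j$ and $k$ in the same class when $d_j/d_k\in\Q$. Let $V_\kappa$ be the corresponding coordinate subspace and $T_\kappa$ the least period of $e^{tJ}$ on $V_\kappa$. The curve $e^{tJ}w$ is periodic exactly when $w$ lies in some $V_\kappa$, so only such helices can close up in $M$. We call a pair $(w,T)$ \emph{admissible} if $w\in V_\kappa$, $T$ is a positive integer multiple of $T_\kappa$, and $\nu(w)T\in\ell\Z$. In that case $g\gamma_w$ has period $T$ in $M$ for every $g\in G$.

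For a non-zero $v\in\Lambda$, choose $z_v$ with $(v,z_v)\in\Gamma$. If $g=(x,z)$, then
\begin{equation}\label{line}
g\cdot(v,0)=(v,z_v)\cdot g\cdot\big(0,\ \omega(x,v)-z_v\big).
\end{equation}
Thus the line $g\cdot(tv,0)$ closes up in $M$ whenever $\omega(x,v)-z_v\in\Q\ell$.

We need one general fact. On a closed manifold, every smooth symmetric tensor is the sum of a smooth potential tensor and a smooth tensor which is $L^2$-orthogonal to all potential tensors \cite{CS}. This has the following immediate consequence.

\begin{lem}\label{closed}
On a closed Riemannian manifold, a smooth tensor which is an $L^2$-limit of potential tensors is potential.
\end{lem}

\section{Deriving the equations}

Let $\rho$ be the right regular representation of $G$ on $L^2(M)$. Fourier series along the centre give a decomposition into subspaces
$$L^2_\lambda=\{F\in L^2(M):\rho(0,z)F=e^{i\lambda z}F\},\qquad \lambda\in\tfrac{2\pi}{\ell}\Z .$$
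Central translations are isometries of $M$ which preserve the frame. Hence the components of a tensor in $\ker I_m$ again lie in $\ker I_m$. We therefore suppose that $h\in\ker I_m$ has coefficients in a single $L^2_\lambda$.

Integrating $h$ over $g\gamma_w$ for all $g$ gives the following identity in $L^2_\lambda$:
\begin{equation}\label{H}
\int_0^T\rho(\gamma_w(t))\,h(Je^{tJ}w,1)\,dt=0\qquad\text{for all admissible }(w,T).
\end{equation}

When $\lambda=0$, the coefficients of $h$ are functions on $V/\Lambda$, and we can write
$$h=\sum_{\xi\in\Lambda^*}e^{i\ip{\xi}{x}}f_\xi(v,\zeta).$$

\begin{lem}\label{zeroeq}
Each polynomial $f=f_\xi$ satisfies
\begin{align}
f(v,0)&=0&&\text{for all }v\in\xi^\perp,\label{L0}\\
\int_0^{T_\kappa}e^{i\ip{\xi}{e^{tJ}w}}f(Je^{tJ}w,1)\,dt&=0&&\text{for all $\kappa$ and all }w\in V_\kappa .\label{H0}
\end{align}
\end{lem}

\begin{proof}
Let $v\in\Lambda$ be non-zero. By \eqref{line}, the function $h(v,0)$ has zero integral over the loop $x+tv$ in $V/\Lambda$ for a dense set of $x$, and hence for all $x$. This gives $f(v,0)=0$ if $v\in\xi^\perp$. Since $\Lambda\cap\xi^\perp$ is a lattice in $\xi^\perp$, we obtain \eqref{L0}.

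The integrand in \eqref{H} now has period $T_\kappa$. Taking its Fourier coefficient gives \eqref{H0} whenever $\nu(w)T_\kappa\in\Q\ell$. Such $w$ are dense in $V_\kappa$.
\end{proof}

\section{Harmonic analysis on $M$}\label{HA}

The case $\lambda<0$ follows from the case $\lambda>0$ by complex conjugation, so in this section $\lambda>0$. Put
$$s_j=\sqrt{\lambda d_j/2},\qquad p_j=s_jw_j,\qquad r_j=|p_j|^2 .$$
We use the following standard facts \cite{Fo1, Fo2}.

\begin{prop}\label{fock}
The representation $L^2_\lambda$ is a finite orthogonal sum of copies of the Fock space of entire functions $F(y)$, $y\in\C^n$, with the action
\begin{equation}\label{rho}
\rho(w,z)F(y)=e^{i\lambda z-|p|^2/2-\bar p\cdot y}F(y+p).
\end{equation}
The smooth vectors are the smooth functions in $L^2_\lambda$, and they include the polynomials in $y$. For smooth vectors $F$ and $F'$, the function $w\mapsto\ip{\rho(w,0)F}{F'}$ is a Schwartz function on $V$ which depends continuously on $F$ and $F'$.
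\end{prop}

Projection onto a summand commutes with $\rho$, so it preserves \eqref{H}. We work in one summand from now on. There
\begin{equation}\label{Ev}
E_v=\sum_j s_j\left(v_j\frac{\partial}{\partial y_j}-\bar v_jy_j\right),\qquad Z=i\lambda .
\end{equation}

For $\theta\in\R^n$, let $e^{i\theta}$ act diagonally on $\C^n$ and put $U_\theta F(y)=F(e^{i\theta}y)$. Formula \eqref{rho} gives
\begin{equation}\label{U}
\rho(w,z)U_\theta=U_\theta\,\rho(e^{i\theta}w,z).
\end{equation}
An $n$-torus therefore acts on tensors by $h\mapsto U_\theta h(e^{i\theta}v,\zeta)$. This action preserves \eqref{H}, because $(e^{i\theta}w,T)$ is admissible whenever $(w,T)$ is. So each weight component of $h$ satisfies \eqref{H}, and $h$ is the sum of these components in $L^2$.

The monomial $y^av^b\bar v^c$ has weight $a+b-c$. For $\sigma\in\Z^n$, let $\mathcal A_\sigma$ be the space of polynomials in $y,v,\bar v$ of weight $\sigma$. After setting $\zeta=1$, the $m$-tensors of weight $\sigma$ are the elements of $\mathcal A_\sigma$ of degree at most $m$ in $(v,\bar v)$. By \eqref{Ev}, the operator $\X$ preserves $\mathcal A_\sigma$.

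We now replace $\mathcal A_\sigma$ by a space of polynomials in two sets of variables $\alpha=(\alpha_1,\dots,\alpha_n)$ and $r=(r_1,\dots,r_n)$. For $a\in\N^n$, where $\N$ includes $0$, write
$$(\alpha)_a=\prod_j\alpha_j(\alpha_j-1)\cdots(\alpha_j-a_j+1).$$
The products $(\alpha)_ar^b$ form a basis of $\C[\alpha,r]$. Let $\mathcal I_\sigma$ be the span of those with $a_j+b_j\ge\sigma_j$ for all $j$, and put
$$q(\alpha,r)=\lambda+\sum_j d_j(r_j+\sigma_j-\alpha_j).$$

\begin{prop}\label{model}
There is a linear bijection $h\mapsto P_h$ from $\mathcal A_\sigma$ to $\mathcal I_\sigma$ with the following property. If $\alpha\in\N^n$ and all $w_j\ne0$, then the coefficient of $y^\alpha$ in $\rho(\gamma_w(t))h(Je^{tJ}w)$ is
\begin{equation}\label{coef}
e^{itq(\alpha,r)}\,\frac{(-1)^{|\alpha|}}{\alpha!}\,e^{-|p|^2/2}\,\bar p^{\,\alpha-\sigma}\,P_h(\alpha,r).
\end{equation}
Moreover $P_{\X u}=iqP_u$ for all $u\in\mathcal A_\sigma$.
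\end{prop}

\begin{proof}
Substituting $Jw$ for $v$ and $y+p$ for $y$ is an invertible change of variables which preserves weights. It turns $h$ into a polynomial
$$\sum H_{ab}\,y^ap^b\bar p^{\,a+b-\sigma},$$
where the sum runs over $a,b\in\N^n$ with $a+b-\sigma\in\N^n$. Define
$$P_h=\sum(-1)^{|a|}H_{ab}\,(\alpha)_ar^b .$$
This is a bijection onto $\mathcal I_\sigma$. The coefficient of $y^\alpha$ in $e^{-\bar p\cdot y}y^ap^b\bar p^{\,a+b-\sigma}$ is
$$\frac{(-1)^{|\alpha|}}{\alpha!}\,\bar p^{\,\alpha-\sigma}\,(-1)^{|a|}(\alpha)_ar^b ,$$
so \eqref{coef} holds at $t=0$ by \eqref{rho}. For general $t$, replacing $w$ by $e^{tJ}w$ multiplies $\bar p^{\,\alpha-\sigma}$ by $e^{it\sum d_j(\sigma_j-\alpha_j)}$. The central coordinate of $\gamma_w(t)$ contributes $e^{it\lambda\nu(w)}$, and $\lambda\nu(w)=\lambda+\sum d_jr_j$. This proves \eqref{coef}.

Since $\X$ is differentiation along geodesics, the derivative of $\rho(\gamma_w(t))u(Je^{tJ}w)$ at $t=0$ is $\rho(w,0)(\X u)(Jw)$. Hence $P_{\X u}=iqP_u$ for all $\alpha\in\N^n$ and all positive $r$, and therefore identically.
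\end{proof}

\begin{lem}\label{divide}
If $Q\in\C[\alpha,r]$ and $qQ\in\mathcal I_\sigma$, then $Q\in\mathcal I_\sigma$.
\end{lem}

\begin{proof}
We claim that a polynomial $P$ lies in $\mathcal I_\sigma$ if and only if
\begin{equation}\label{ideal}
r_j^{\sigma_j-k}\ \text{ divides }\ P|_{\alpha_j=k}\qquad\text{for all $j$ and all integers }0\le k<\sigma_j .
\end{equation}
The condition is necessary, because $(\alpha)_a$ vanishes at $\alpha_j=k$ unless $a_j\le k$. Conversely, suppose that $P$ contains a basis element with $a_j+b_j<\sigma_j$. Keeping $j$ and $b_j$ fixed, choose one for which $k=a_j$ is least. Then the coefficient of $r_j^{b_j}$ in $P|_{\alpha_j=k}$ is non-zero, and \eqref{ideal} fails.

For $k<\sigma_j$, the polynomial $q|_{\alpha_j=k}$ is not divisible by $r_j$. Indeed it takes the value $\lambda+d_j(\sigma_j-k)>0$ when $r=0$ and $\alpha_l=\sigma_l$ for all $l\ne j$. So \eqref{ideal} for $qQ$ implies \eqref{ideal} for $Q$.
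\end{proof}

\section{Solving the equations}

\subsection{The case $\lambda=0$}

For a tensor $e^{i\ip{\xi}{x}}u(v,\zeta)$, formula \eqref{X} reads
\begin{equation}\label{X0}
\X\big(e^{i\ip{\xi}{x}}u\big)=e^{i\ip{\xi}{x}}\big(i\ip{\xi}{v}u+\zeta Ru\big).
\end{equation}

\begin{prop}\label{zero}
Let $\xi\in\Lambda^*$, and let $f$ be a homogeneous polynomial of degree $m$ satisfying \eqref{L0} and \eqref{H0}. If $m\le1$, or if $M$ is freely resonant, then $e^{i\ip{\xi}{x}}f$ is potential.
\end{prop}

\begin{proof}
Taking $w=0$ in \eqref{H0} gives $f(0,1)=0$, which settles $m=0$. If $m=1$, then \eqref{L0} shows in addition that $f$ is a multiple of $\ip{\xi}{v}$, and we conclude by \eqref{X0}.

Now let $M$ be freely resonant, and let $T$ be the least period of $e^{tJ}$. We write $f(v)$ for $f(v,1)$.

Suppose that $\xi=0$. By \eqref{L0}, $f(v)$ has degree at most $m-1$, and by \eqref{H0} its average over the circle $e^{tJ}$ vanishes. The operator $R$ is diagonal in the basis $v^b\bar v^c$, and its kernel consists of the polynomials invariant under this circle. Hence $f=Ru$ with $\deg u\le m-1$, as required.

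Suppose that $\xi\ne0$. We use only \eqref{H0}, and argue by induction on the degree $k$ of $f(v)$. Let $f_k$ be its homogeneous part of top degree, and consider
$$\phi_w(t)=\ip{\xi}{e^{tJ}w},\qquad t\in\R/T\Z .$$
By free resonance, $\phi_\xi$ attains its maximum only at $t=0$. Also $\phi_\xi''(0)=-|J\xi|^2<0$. So if $w$ is close to $\xi$ and $\phi_w'(0)=\ip{\xi}{Jw}=0$, then $\phi_w$ too attains its maximum only at $t=0$.

Fix such a $w$. By \eqref{H0},
$$\int_0^Te^{is\phi_w(t)}f(sJe^{tJ}w)\,dt=0$$
for all real $s$. The factor $f(sJe^{tJ}w)$ is a polynomial in $s$, so the left-hand side extends to an entire function of $s$, which vanishes identically. Put $s=-i\tau$, divide by $s^k\int_0^Te^{\tau\phi_w}dt$, and let $\tau\to+\infty$. The normalised measures $e^{\tau\phi_w}dt$ converge to the point mass at $t=0$, and we get $f_k(Jw)=0$.

The vectors $Jw$ obtained in this way fill an open subset of $\xi^\perp$. Thus $f=0$ if $k=0$. If $k\ge1$, then $f_k=i\ip{\xi}{v}u$ with $u$ homogeneous of degree $k-1$. The polynomial $f-i\ip{\xi}{v}u-Ru$ has degree less than $k$. It still satisfies \eqref{H0}, because the terms we have subtracted contribute the integral of a derivative. This completes the induction.
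\end{proof}

\subsection{The case $\lambda\ne0$}

Each $V_\kappa$ is invariant under $J$, so $\X$ commutes with restricting the variable $v$ to $V_\kappa$.

\begin{prop}\label{nonzero}
Let $\lambda>0$, and let $h$ be an $m$-tensor of weight $\sigma$ which satisfies \eqref{H}. For each class $\kappa$ there is an $(m-1)$-tensor $u_\kappa$ of weight $\sigma$ such that $h=\X u_\kappa$ for all $(v,\zeta)\in V_\kappa\times\R$. When $m=0$ this means that $h=0$.
\end{prop}

\begin{proof}
When $v$ is restricted to $V_\kappa$, the tensor $h$ either vanishes or equals $\prod_{j\notin\kappa}y_j^{\sigma_j}$ times a polynomial in the variables with indices in $\kappa$. The operators $\rho(w,z)$ with $w\in V_\kappa$ act on these variables only. We may therefore discard the other variables and assume that $V=V_\kappa$.

Let $\alpha\in\N^n$ and $r\in(0,\infty)^n$ satisfy $q(\alpha,r)=0$, and choose $w$ with $|p_j|^2=r_j$. Then
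$$\lambda\nu(w)T_\kappa=\sum_j d_jT_\kappa(\alpha_j-\sigma_j)\in2\pi\Z .$$
Writing $\lambda=2\pi N/\ell$, we see that $(w,NT_\kappa)$ is admissible. The coefficient \eqref{coef} does not depend on $t$, so \eqref{H} gives $P_h(\alpha,r)=0$.

These points are Zariski dense in the hyperplane $q=0$. To see this, solve $q=0$ for $r_1$, and note that $r_1>0$ whenever $r_2,\dots,r_n\in(0,1)$ and all the integers $\alpha_j$ are large enough. Hence $P_h=iqQ$ for some polynomial $Q$. By Lemma \ref{divide} and Proposition \ref{model}, there is $u\in\mathcal A_\sigma$ with $P_u=Q$, and then $h=\X u$.

It remains to bound the degree of $u$. Suppose that $u\ne0$, and let $u_k$ be its homogeneous part of top degree $k$ in $(v,\bar v)$. The part of $\X u$ of degree $k+1$ is $E_vu_k$. This is non-zero, since by \eqref{Ev} the operator $E_v$ multiplies the terms of top degree in $y$ by $-\sum s_j\bar v_jy_j$. Thus $k+1\le m$.
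\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $h\in\ker I_m$, and assume that $m\le1$ or that $M$ is freely resonant. By Lemma \ref{closed}, it is enough to show that each of the components considered above is potential. For $\lambda=0$ this follows from Lemma \ref{zeroeq} and Proposition \ref{zero}. For $\lambda\ne0$ it follows directly from Proposition \ref{nonzero} if $M$ is resonant or $m=0$. If $m=1$, evaluating $h=\X u_\kappa$ at $(v,\zeta)=(0,1)$ gives $h(0,1)=i\lambda u_\kappa$. So $u=u_\kappa$ does not depend on $\kappa$. The subspaces $V_\kappa\times\R$ span $V\times\R$, and hence $h=\X u$.

Now let $m\ge2$, and suppose that $M$ is not freely resonant. We shall find a non-zero $\xi\in\Lambda^*$ and a complex-valued real-linear form $\eta$ on $V$, not proportional to $\ip{\xi}{\cdot}$, such that
\begin{equation}\label{loop}
\int_0^{T_\kappa}e^{ik\ip{\xi}{e^{tJ}w}}\,\eta(Je^{tJ}w)\,dt=0\qquad\text{for all $\kappa$, all $w\in V_\kappa$ and all integers }k\ge1 .
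\end{equation}

If $M$ is not resonant, fix a class $\kappa_0$. Choose $\xi\in\Lambda^*$ lying in neither $V_{\kappa_0}$ nor $V_{\kappa_0}^\perp$. Let $\xi_0$ be its projection to $V_{\kappa_0}$, and put $\eta=\ip{\xi_0}{\cdot}$. The integrand in \eqref{loop} is the derivative of a periodic function when $\kappa=\kappa_0$, and it is zero otherwise.

If $M$ is resonant, there are $t_0\in\R$, a non-zero $\xi\in\Lambda^*$ and an index $j$ such that $e^{t_0J}\xi=\xi$ and $e^{id_jt_0}\ne1$. Put $\eta(v)=v_j$. Since $\xi_j=0$, this form is not proportional to $\ip{\xi}{\cdot}$. Translating $t$ by $t_0$ multiplies the integrand in \eqref{loop} by $e^{id_jt_0}$, so the integral vanishes.

In both cases consider the $m$-tensors
$$h_k=\zeta^{m-1}e^{ik\ip{\xi}{x}}\eta(v),\qquad k=1,2,\dots .$$
They vanish along lines because $m\ge2$, and their integrals over closed helices vanish by \eqref{loop}. Thus $h_k\in\ker I_m$.

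Suppose that a non-trivial linear combination of the $h_k$ were potential. The projections onto Fourier modes commute with $\X$, so \eqref{X0} would give
$$\eta(v)=ik\ip{\xi}{v}u+Ru$$
for some $k$ and some polynomial $u(v)$. Comparing terms of top degree shows that $u$ is constant. Then $\eta$ is proportional to $\ip{\xi}{\cdot}$, a contradiction. This proves Theorem \ref{main}. \qed

\begin{rmk}\label{example}
Take $n=2$ and $(d_1,d_2)=(1,2)$. For $A$ in the symplectic group of $\omega$, let $M_A$ be the quotient of $G$ by the lattice $A(\Z[i]^2)\times\frac12\Z$. These manifolds are diffeomorphic, locally isometric and resonant. The only non-trivial element of the circle $e^{tJ}$ with a non-zero fixed vector is $\operatorname{diag}(-1,1)$. So $M_A$ is freely resonant exactly when no non-zero vector of its dual lattice has $\xi_1=0$. The symplectic group is transitive on non-zero vectors, so this holds for almost every $A$. It fails for $A=1$, where
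$$\cos(2\pi\operatorname{Re}x_2)\ \vartheta\cdot d\operatorname{Re}x_1$$
is a non-potential tensor in the kernel of $I_2$.
\end{rmk}

\subsection{Proof of Theorem \ref{two}}

Here we also need the information carried by closed lines when $\lambda\ne0$.

\begin{lem}\label{lines}
Let $h\in\ker I_m$ have coefficients in $L^2_\lambda$, where $\lambda\ne0$. Then
\begin{equation}\label{L}
\int_\R\ip{\rho(tv,0)h(v,0)}{F}\,dt=0
\end{equation}
for all non-zero $v\in V$ and all smooth $F\in L^2_\lambda$.
\end{lem}

\begin{proof}
By homogeneity and Proposition \ref{fock}, we may assume that $v\in\Lambda$. Put
$$B=\int_0^1\rho(tv,0)h(v,0)\,dt,\qquad \psi(x,z)=\lambda\big(\omega(x,v)-z_v\big).$$
Then $\psi$ is a submersion from $M$ to $\R/2\pi\Z$, and \eqref{line} gives $\rho(kv,0)B=e^{ik\psi}B$ for $k\in\Z$. At a point $g$ with $\psi(g)=0$, the line $g\cdot(tv,0)$ closes up with some integer period $N$, and the integral of $h$ over it is $NB(g)$. Thus $B$ vanishes on $\psi^{-1}(0)$.

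The integral in \eqref{L} equals $\sum_k\int_Me^{ik\psi}B\bar F$. Up to a constant factor, this is the Fourier series at $0$ of the smooth function on the circle obtained by integrating $B\bar F$ over the fibres of $\psi$. It is therefore zero.
\end{proof}

The tensors described in Theorem \ref{two} lie in $\ker I_2$, since $\vartheta\cdot\eta$ vanishes along lines and has zero integral over closed helices. Conversely, let $h\in\ker I_2$.

First consider a component with $\lambda>0$. Condition \eqref{L} defines a closed subspace of the smooth tensors. This subspace is preserved by projection onto the Fock summands and, by \eqref{U}, by the torus action. So we may assume that $h$ has weight $\sigma$ and satisfies both \eqref{H} and \eqref{L}.

Write the $1$-forms given by Proposition \ref{nonzero} as $u_\kappa=u'_\kappa(v)+\zeta f_\kappa$. Evaluating at $(0,1)$ shows that $f_\kappa=h(0,1)/i\lambda$ for every $\kappa$. Hence there is a single $1$-form $u$ which agrees with each $u_\kappa$ on $V_\kappa\times\R$. The tensor $h'=h-\X u$ vanishes on every $V_\kappa\times\R$. It is therefore a sum of terms which are bilinear in the components of $v$ in two different classes. It also satisfies \eqref{L}, because $\X u$ contributes the integral of the derivative of a Schwartz function.

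Take non-zero vectors $v'\in V_\kappa$ and $v''\in V_{\kappa'}$ with $\kappa\ne\kappa'$. Then $h'(av'+bv'',0)=abF$ for all real $a,b$, where $F=h'(v'+v'',0)$. Since $\omega(v',v'')=0$, the operators $\rho(av'+bv'',0)$ form a representation of $\R^2$. Test \eqref{L} against the translates of $F$ under this representation. We find that the Schwartz function
$$\Psi(a,b)=\ip{\rho(av'+bv'',0)F}{F}$$
has zero integral over every affine line not parallel to an axis. Its Fourier transform then vanishes on a dense set, so $\Psi=0$ and $\|F\|^2=\Psi(0,0)=0$. Thus $h'=0$. By Lemma \ref{closed}, the sum of all components of $h$ with $\lambda\ne0$ is potential.

We may now assume that $\lambda=0$. By \eqref{L0}, each polynomial $f_\xi(v,0)$ is a multiple of $\ip{\xi}{v}$. Lemma \ref{closed}, applied to the flat torus $V/\Lambda$, gives a $1$-form $u$ on the torus with $h(v,0)=E_vu$. Hence
$$h-\X u=\zeta\,\eta(v)+\zeta^2f$$
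for a $1$-form $\eta$ and a function $f$ on the torus. This tensor lies in $\ker I_2$, so its Fourier coefficients satisfy \eqref{H0}. The case $w=0$ gives $f=0$, and the remaining cases say that $\eta$ has zero integral over every periodic curve $x+e^{tJ}w$. This proves Theorem \ref{two}. \qed

\section{Functions on other nilmanifolds}\label{higher}

We now prove Theorem \ref{functions}, so let $M=\Gamma\backslash G$ be any nilmanifold. The rational span of $\log\Gamma$ is a rational form of $\g$. The subspaces $\z$ and $\z_2$ are rational, and $\Gamma$ meets the subgroup corresponding to a rational subalgebra in a lattice \cite[Chapter 5]{CG}. Recall also that $g\exp(tW)$ is a geodesic exactly when $\ip{W}{[W,\g]}=0$.

Let $f\in\ker I_0$, and let $\mathfrak a$ be a rational abelian ideal. For each $g\in G$, the function $U\mapsto f(\exp(U)g)$ is defined on the torus $\mathfrak a/(\mathfrak a\cap\log\Gamma)$. Denote its Fourier coefficients by $f_\mu(g)$, where $\mu$ runs over the dual lattice in $\mathfrak a^*$. They are continuous in $g$.

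\begin{lem}\label{tori}
Suppose that $U\in\ker\mu$ is rational and non-zero, and that $W=\operatorname{Ad}_g^{-1}U$ satisfies $\ip{W}{[W,\g]}=0$. Then $f_\mu(g)=0$.
\end{lem}

\begin{proof}
For each $a\in\exp\mathfrak a$, the curve $ag\exp(tW)=\exp(tU)ag$ is a geodesic, and it closes up in $M$. So our function on the torus has zero average over every circle in the direction $U$. Its Fourier coefficients with $\mu(U)=0$ therefore vanish.
\end{proof}

If $\dim\z\ge2$, take $\mathfrak a=\z$. Every $\ker\mu$ contains a non-zero rational vector, which is central. Lemma \ref{tori} applies for all $\mu$ and $g$, so $f=0$.

Suppose instead that $\z=\R Z$ and $\dim\z_2\ge3$. The bracket induces an alternating form on $\z_2/\z$, which is rational after rescaling $Z$. Assume first that this form has a rational isotropic plane. Its preimage $\mathfrak a\subset\z_2$ is a rational abelian ideal of dimension three.

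If $\mu(Z)=0$, Lemma \ref{tori} applies with $U=Z$. Otherwise $\mathfrak k=\ker\mu$ is a rational plane which contains no non-zero central vector. For $Y\in\g$ and $U\in\mathfrak k$ we have $\operatorname{Ad}_{\exp Y}^{-1}U=U-[Y,U]$. This vector lies in $\z_2$, so it satisfies the hypothesis of Lemma \ref{tori} whenever it is orthogonal to $Z$. Define $\varphi_Y\in\mathfrak k^*$ by
$$\varphi_Y(U)=\ip{U-[Y,U]}{Z}.$$
The affine map $Y\mapsto\varphi_Y$ is onto, since no non-zero $U\in\mathfrak k$ is central. The functionals which vanish on some non-zero rational vector are dense in $\mathfrak k^*$. Hence $f_\mu(\exp Y)=0$ for a dense set of $Y$, and again $f=0$.

A rational isotropic plane always exists when $\dim\z_2/\z\ge3$. So we are left with the case where $\z_2/\z$ is a plane on which the form is non-degenerate. Let $\mathfrak c$ be the centraliser of $\z_2$. It is an ideal of codimension two with $\mathfrak c\cap\z_2=\z$. Every non-zero ideal of the nilpotent algebra $\g/\z$ meets its centre $\z_2/\z$ non-trivially, so $\mathfrak c=\z$. Thus $G$ is the three-dimensional Heisenberg group, and Theorem \ref{main} applies. This completes the proof of Theorem \ref{functions}. \qed

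\end{document}
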